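\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[most]{tcolorbox}
\usepackage[T1]{fontenc}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=NavyBlue,citecolor=Periwinkle]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newenvironment{namedbox}[1]
  {\begin{tcolorbox}[breakable, enhanced, colback=CadetBlue!12]\small
   \begin{center}{\bf \underline{#1}}\end{center}}
  {\end{tcolorbox}}

\begin{document}

\title{The Zero-Rate Error Exponent of the Gaussian Channel\\ with Noisy Feedback}
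\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy
\maketitle

\begin{abstract}
In the \emph{Gaussian channel with noisy feedback}, Alice sends one of $M$ messages to Bob in $n$ channel uses, spending energy at most $nP$, and after each use she sees a noisy copy of what Bob received. With unit forward noise and large $M$, the best error exponent is $\frac P4$ if there is no feedback (Shannon, 1959) and $\frac P2$ if the feedback is perfect (Pinsker, 1968).

What happens in between has remained open. When the feedback noise has variance $\alpha$, schemes that beat $\frac P4$ were given by Burnashev and Yamamoto (2012, 2014) and by Xiang and Kim (2013), without a matching impossibility bound. In this work, we determine the exponent for every $M$ and every $\alpha$: it equals
\[
    \frac P2 \cdot \frac{M(1+\alpha)}{M + 2(M-1)\alpha}.
\]
We also show that the zero-rate exponent is $\frac P2 \cdot \frac{1+\alpha}{1+2\alpha}$. The impossibility bound adapts an attack of Gupta and Zhang on interactive error-correcting codes, and it is matched by a new explicit protocol.
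\end{abstract}
\thispagestyle{empty}
\newpage
\pagenumbering{roman}
\tableofcontents
\newpage
\pagenumbering{arabic}

\section{Introduction}

Suppose that Alice holds one of $M$ messages and wants Bob to learn it. She may send him $n$ real numbers whose squares sum to at most $nP$, and each of them arrives with independent standard Gaussian noise added. When $M$ is small compared to $n$, the probability that Bob decodes incorrectly can be made exponentially small in $n$, and the basic question is how large the \emph{error exponent} can be. Shannon~\cite{Shannon59} showed that the answer is $\frac{P}{4} \cdot \frac{M}{M-1}$, which tends to $\frac P4$ as $M$ grows.

Feedback changes this answer. If Alice sees exactly what Bob receives, then the exponent is $\frac P2$ for every $M$, as shown by Pinsker~\cite{Pinsker68}. That is, perfect feedback makes many messages no harder to send than two.

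\paragraph{Noisy Feedback.}

A real feedback link has noise of its own. In the standard model, Alice sees each of Bob's received symbols with further independent Gaussian noise of variance $\alpha$ added. She then no longer knows which wrong message Bob is in danger of choosing, and Bob no longer knows what she is reacting to.

Burnashev and Yamamoto~\cite{BurnashevY12, BurnashevY14} showed that such feedback still improves on $\frac P4$. For large $M$, their best exponent tends to $\frac P3$ as $\alpha \to 0$. Xiang and Kim~\cite{XiangK13} gave a scheme whose exponent, for fixed $M$, tends to $\frac P2$ as $\alpha \to 0$. To our knowledge, the optimal exponent was not known for any $M \ge 3$ and any $0 < \alpha < \infty$.

To see what limits Alice, think of the noise as an adversary who pays for the energy she uses: an error that she can force at cost $c$ occurs with probability roughly $e^{-c/2}$. When $M$ is large, she has two natural options.
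\begin{enumerate}[label=\textbf{Option \arabic*:}, leftmargin=*]
    \item
        Leave the feedback \emph{alone}, and cancel everything Alice sends. This bounds the exponent by $\frac P2$.
    \item
        Move Bob's view to the midpoint between Alice's signal and that of a rival message, and \emph{erase} the rival from the feedback. Alice is then reduced to using an ordinary code. This suggests a bound of $\frac P4 + \frac{P}{8\alpha}$.
\end{enumerate}

Both bounds are far from the known schemes for most values of $\alpha$, which leaves the question: \emph{Exactly how much is noisy feedback worth?}

In this work, we answer this question. The adversary should interpolate between her two options, and Alice has a protocol against which nothing better is possible. Write $p_\alpha(n, M, \cE)$ for the smallest average error probability of a code with $n$ channel uses, $M$ messages and energy at most $\cE$ (see Definition~\ref{def:code}).

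\begin{theorem}[Main Result] \label{thm:main}
    For all $P > 0$, $\alpha > 0$ and $M \ge 2$,
    \[
        \lim_{n \to \infty} -\frac1n \ln p_\alpha(n, M, nP) = \frac P2 \cdot \frac{M(1+\alpha)}{M + 2(M-1)\alpha}.
    \]
\end{theorem}

The formula tends to Pinsker's value as $\alpha \to 0$ and to Shannon's as $\alpha \to \infty$. For $M \ge 3$ it is strictly decreasing in $\alpha$, so arbitrarily noisy feedback helps and arbitrarily little feedback noise hurts. We also handle a growing number of messages.

\begin{theorem}[Zero Rate] \label{thm:zero}
    Let $P > 0$ and $\alpha > 0$. If $M_n \to \infty$ and $\ln M_n = o(n)$, then
    \[
        \lim_{n \to \infty} -\frac1n \ln p_\alpha(n, M_n, nP) = \frac P2 \cdot \frac{1+\alpha}{1+2\alpha}.
    \]
    Moreover, for $M_n = \lceil e^{Rn} \rceil$, the lower and upper limits of $-\frac1n \ln p_\alpha(n, M_n, nP)$ both tend to this value as $R \to 0^+$.
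\end{theorem}

For example, a feedback link that adds as much noise as the forward link ($\alpha = 1$) gives exponent $\frac P3$. The scheme of~\cite{BurnashevY14} reaches this value only in the limit of perfect feedback.

Our results concern uncoded feedback and an energy bound that holds for every noise realization, which is the model of~\cite{BurnashevY12, BurnashevY14, XiangK13}. We do not determine the exponent at a fixed positive rate, or for the binary symmetric channel.

\section{Related Works}

We first review feedback over the Gaussian channel, and then the work on adversarial noise from which our attack is taken.

\subsection{The Gaussian Channel with Feedback}

With perfect feedback and a bound on the \emph{expected} energy, Schalkwijk and Kailath~\cite{SchalkwijkK66} achieved doubly exponentially small error. This is impossible when the energy bound must always hold. In that setting, feedback does not improve the exponent for two messages~\cite{SheppWWZ69}, while for more messages it does~\cite{Pinsker68}.

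Kim, Lapidoth and Weissman~\cite{KimLW07} showed that feedback noise also rules out doubly exponential decay. Their upper bounds use a change of measure on the noise, as does ours. The closest works to this one are~\cite{BurnashevY12, BurnashevY14, XiangK13}. Burnashev and Yamamoto use two-stage schemes, in which Alice tries to identify her most dangerous rival after the first stage and spends the second stage separating herself from it. Xiang and Kim analyze a scheme of this kind and also a linear scheme.

Having Alice retransmit an estimate of earlier noise is an old idea, found in~\cite{SchalkwijkK66, Butman69, ChanceL11} and in the linear scheme of~\cite{XiangK13}. Our protocol uses it too. What we add is that Alice cancels only the noise orthogonal to her own codeword, and that she reserves no energy for doing so. Instead, she pays afterwards by lowering her amplitude.

A different model allows Bob to encode his feedback; see~\cite{KimLW11, BenYishaiS17}. We do not consider it here.

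\subsection{Interactive Error-Correcting Codes}

Over binary channels, the study of feedback at zero rate goes back to Berlekamp~\cite{Berlekamp64}, and noisy feedback for the binary symmetric channel was studied in~\cite{BurnashevY08}. For finite channels with perfect feedback, see the recent work~\cite{Zong26}. The adversarial analogue of noisy feedback is the \emph{interactive error-correcting code}~\cite{GuptaKZ22, EfremenkoKSZ22}, in which a single corruption budget covers both directions.

Our impossibility bound is built on the key step in Gupta and Zhang's bound of $\frac{13}{47}$ for such codes~\cite{GuptaZ23}, which refines an attack from~\cite{GuptaKZ22}. They replace Alice's feedback by a random string. For each value of this string, her strategy is an ordinary code, so a Plotkin-type bound yields inputs whose codewords are close. By averaging, some fixed choice of inputs is close for a constant fraction of the strings, and this is enough to survive a concentration bound on the cost of corrupting the feedback.

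We follow the same three steps, with two changes that make the bound tight. Our fake feedback is not pure noise, since it keeps a multiple of Alice's own signal. Also, Bob's view is not the midpoint of the two codewords but a shrunken copy of it.

\section{Preliminaries}

\paragraph{Notation.} We fix $\alpha > 0$ throughout and use the following conventions.
\begin{itemize}
    \item We write $[n] = \{1, \dots, n\}$. For a sequence $v$, $v[t]$ is its $t$'th entry and $v[1:t]$ consists of its first $t$ entries.
    \item A \emph{noise vector} is a pair $\omega = (z, w) \in \bbR^n \times \bbR^n$. We set $\ip{(z,w)}{(z',w')}_\alpha = \ip{z}{z'} + \frac1\alpha \ip{w}{w'}$, and we call $\|\omega\|_\alpha^2 = \|z\|^2 + \frac1\alpha \|w\|^2$ the \emph{cost} of $\omega$.
    \item A \emph{random} noise vector has independent entries $z[t] \sim N(0,1)$ and $w[t] \sim N(0,\alpha)$. Its density $\varphi(\omega)$ is proportional to $\exp(-\frac12 \|\omega\|_\alpha^2)$.
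    \item For an integer $M \ge 2$, we set $\lambda = \frac{1}{M-1}$, $\kappa = \frac{\alpha}{1+\alpha}$, and
    \begin{equation} \label{eq:eM}
        e_M = \frac{M(1+\alpha)}{M + 2(M-1)\alpha} = \frac{(1+\lambda)(1+\alpha)}{1 + \lambda + 2\alpha} = \left( 1 + \kappa \cdot \frac{1-\lambda}{1+\lambda} \right)^{-1}.
    \end{equation}
    The last form shows that $e_M \le 1$, and that $e_M$ decreases to $e_\infty = \frac{1+\alpha}{1+2\alpha}$ as $M \to \infty$.
\end{itemize}

\subsection{Codes with Noisy Feedback}

\begin{definition}[Code with Noisy Feedback] \label{def:code}
    An $(n, M, \cE)$-code consists of measurable functions $f_t : [M] \times \bbR^{t-1} \to \bbR$ for $t \in [n]$ and a measurable decoder $\bbR^n \to [M]$, such that
    \[
        \sum_{t=1}^n f_t(m, v[1:t-1])^2 \le \cE \qquad \text{for all } m \in [M] \text{ and } v \in \bbR^n.
    \]
    On message $m$ and noise vector $(z,w)$, step $t$ proceeds as follows:
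    \begin{itemize}
        \item Alice sends $x[t] = f_t(m, \tilde y[1:t-1])$.
        \item Bob receives $y[t] = x[t] + z[t]$, and Alice receives $\tilde y[t] = y[t] + w[t]$.
    \end{itemize}
    At the end, Bob applies the decoder to $y$. We write $\err(m)$ for the probability, over a random noise vector, that his output is not $m$. The infimum of $\frac1M \sum_m \err(m)$ over all $(n,M,\cE)$-codes is denoted $p_\alpha(n,M,\cE)$.
\end{definition}

Allowing private or shared randomness does not change $p_\alpha$, since the coins can be fixed.

\subsection{Important Lemmas}

We will need four standard facts. The first is the Euclidean form of the Plotkin bound.

\begin{lemma} \label{lem:plotkin}
    If $c_1, \dots, c_M \in \bbR^n$ have squared norm at most $\cE$, then $\ip{c_i}{c_j} \ge -\lambda \cE$ for some $i \ne j$.
\end{lemma}

\begin{proof}
    We have $0 \le \|\sum_i c_i\|^2 \le M\cE + \sum_{i \ne j} \ip{c_i}{c_j}$, and the last sum has $M(M-1)$ terms.
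\end{proof}

Call a map $\Delta$ from noise vectors to noise vectors a \emph{causal shift} if it is bounded and measurable, and the two entries of $\Delta(\omega)$ at time $t$ depend only on the entries of $\omega$ at times before $t$.

\begin{lemma} \label{lem:shift}
    Let $\Delta$ be a causal shift and let $\omega$ be a random noise vector. Then $\Ex\, \ip{\omega}{\Delta(\omega)}_\alpha^2 = \Ex\, \|\Delta(\omega)\|_\alpha^2$, and for every measurable set $B$,
    \[
        \Pr[\omega \in B] = \Ex \left[ \mathbf{1}[\omega + \Delta(\omega) \in B] \cdot \exp\left( -\ip{\omega}{\Delta(\omega)}_\alpha - \tfrac12 \|\Delta(\omega)\|_\alpha^2 \right) \right].
    \]
\end{lemma}

\begin{proof}
    Write $\Delta(\omega) = (\delta, \delta')$. Given the past, $z[t]\delta[t] + \frac1\alpha w[t]\delta'[t]$ has mean $0$ and variance $\delta[t]^2 + \frac1\alpha \delta'[t]^2$. These terms are therefore orthogonal, which gives the first claim.

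    For the second claim, the map $\omega \mapsto \omega + \Delta(\omega)$ preserves Lebesgue measure. To see this, integrate over the time-$n$ entries first, where the map is a translation, then over the time-$(n-1)$ entries, and so on. Hence $\Pr[\omega \in B] = \int \mathbf{1}[\omega + \Delta(\omega) \in B] \, \varphi(\omega + \Delta(\omega)) \, d\omega$. Expanding the square in $\varphi$ finishes the proof.
\end{proof}

\begin{lemma} \label{lem:chi}
    For a random noise vector $\omega \in \bbR^d \times \bbR^d$, any real $\Gamma$ and any $0 < \epsilon < 1$,
    \[
        \Pr\left[ \|\omega\|_\alpha^2 \ge \Gamma \right] \le \epsilon^{-d} e^{-(1-\epsilon)\Gamma/2}.
    \]
\end{lemma}

\begin{proof}
    The cost is a sum of $2d$ independent squared standard Gaussians, so $\Ex \exp(\frac{1-\epsilon}{2} \|\omega\|_\alpha^2) = \epsilon^{-d}$. Apply Markov's inequality.
\end{proof}

\begin{lemma} \label{lem:gv}
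    If $0 < \epsilon < 1$ and $M \ge 4^{1/\epsilon}$, then for every $N \ge 1$ there is a set $\cC \subseteq [M]^N$ of at least $2^N$ words, any two of which differ in at least $(1-\epsilon)N$ positions.
\end{lemma}

\begin{proof}
    Choose words greedily. Each choice rules out at most $2^N M^{(1-\epsilon)N}$ words, so we can make at least $M^{\epsilon N}/2^N \ge 2^N$ choices.
\end{proof}

\section{Impossibility Bound on the Error Exponent} \label{sec:attack}

In this section, we show that every code errs with probability at least about $e^{-e_M \cE/2}$. The bound does not depend on the number of channel uses.

\begin{restatable}{theorem}{converse} \label{thm:converse}
    For all $n \ge 1$, $M' \ge M \ge 2$ and $\cE > 0$,
    \[
        p_\alpha(n, M', \cE) \ge \frac{1}{M^3} \exp\left( -\frac{e_M \cE}{2} - 2M\sqrt{\cE} \right).
    \]
\end{restatable}

The proof has three steps. In Section~\ref{sec:fake}, we use fake feedback to turn Alice's strategy into an ordinary code, and we fix two messages whose codewords are often close. In Section~\ref{sec:theattack}, we give an attack that makes these two messages look the same to Bob, and we bound its cost. In Section~\ref{sec:converse-proof}, we convert the cost into a probability.

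Throughout this section, we fix an $(n, M', \cE)$-code and any $M$ of its messages, which we name $1, \dots, M$. We also set
\[
    \theta = \frac{\alpha}{1 + \lambda + 2\alpha}.
\]

\subsection{Fake Feedback} \label{sec:fake}

For $g \in \bbR^n$ and $m \in [M]$, define $c_m(g) \in \bbR^n$ to be what Alice sends on message $m$ if the feedback she hears is $g$ plus $\theta(1-\lambda)$ times her own signal. Formally, we define recursively
\begin{equation} \label{eq:cm}
    c_m(g)[t] = f_t\Big( m, \; \big( \theta(1-\lambda) \, c_m(g) + g \big)[1:t-1] \Big).
\end{equation}
Then $c_m(g)[t]$ depends only on $g[1:t-1]$, and $\|c_m(g)\|^2 \le \cE$. We say that two messages $i, j$ are \emph{close at $g$} if $\ip{c_i(g)}{c_j(g)} \ge -\lambda\cE$.

\begin{lemma} \label{lem:pair}
    There are distinct $i, j \in [M]$ such that, for a random noise vector $(z,w)$, the messages $i$ and $j$ are close at $z + w$ with probability at least $\frac{2}{M^2}$.
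\end{lemma}

\begin{proof}
    By Lemma~\ref{lem:plotkin}, at every $g$ at least one of the $\binom M2 \le \frac{M^2}{2}$ pairs is close.
\end{proof}

\subsection{The Attack} \label{sec:theattack}

The attack adds a causal shift to the noise that is already present.

\begin{namedbox}{Attack 1}
    Suppose that Alice's message is $i$ and the rival message is $j$. Given a noise vector $\omega = (z,w)$, write $c_i = c_i(z+w)$ and $c_j = c_j(z+w)$. Replace $\omega$ by $\omega + \Delta_{ij}(\omega)$, where
    \[
        \Delta_{ij}(\omega) = \big( \; \theta c_j - (1-\theta) c_i, \;\; -\theta (c_j + \lambda c_i) \; \big).
    \]
\end{namedbox}

\begin{lemma} \label{lem:view}
    The map $\Delta_{ij}$ is a causal shift. If Alice has message $i$ and the noise vector is $\omega + \Delta_{ij}(\omega)$, then Bob receives $\theta(c_i + c_j) + z$.
\end{lemma}

\begin{proof}
    The first claim holds because $c_i$ and $c_j$ are bounded and depend causally on $z+w$. For the second, we show by induction that Alice sends $c_i$. If she has done so up to time $t$, then at all times up to $t$ we have
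    \begin{align*}
        y &= c_i + z + \theta c_j - (1-\theta) c_i = \theta(c_i + c_j) + z, \\
        \tilde y &= y + w - \theta(c_j + \lambda c_i) = \theta(1-\lambda) c_i + (z + w).
    \end{align*}
    By~\eqref{eq:cm}, her next symbol is $c_i[t+1]$.
\end{proof}

Note that Bob's view is symmetric in $i$ and $j$, while Alice's view does not involve $j$ at all.

\begin{lemma} \label{lem:cost}
    For every $\omega = (z,w)$, we have $\|\Delta_{ij}(\omega)\|_\alpha^2 \le 2\cE$. If $i$ and $j$ are close at $z+w$, then $\|\Delta_{ij}(\omega)\|_\alpha^2 \le e_M \cE$.
\end{lemma}

\begin{proof}
    By the triangle inequality, the cost is at most $\cE + \frac{\theta^2(1+\lambda)^2}{\alpha} \cE$. Since $(1 + \lambda + 2\alpha)^2 \ge 8\alpha(1+\lambda)$, we have $\frac{\theta^2(1+\lambda)^2}{\alpha} \le \frac{1+\lambda}{8} \le 1$, which proves the first claim.

    For the second claim, we expand the cost as
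    \[
        \left( (1-\theta)^2 + \frac{\theta^2\lambda^2}{\alpha} \right) \|c_i\|^2 + \theta^2 \left( 1 + \frac1\alpha \right) \|c_j\|^2 - 2\theta \left( 1 - \theta - \frac{\theta\lambda}{\alpha} \right) \ip{c_i}{c_j}.
    \]
    Here $1 - \theta - \frac{\theta\lambda}{\alpha} = \frac{1+\alpha}{1+\lambda+2\alpha} > 0$. So the expression is increasing in both norms and decreasing in the inner product, and it is at most its value at $\|c_i\|^2 = \|c_j\|^2 = \cE$ and $\ip{c_i}{c_j} = -\lambda\cE$. Divided by $\cE$, this value is
    \begin{align*}
        1 - 2\theta(1-\theta)(1-\lambda) + \frac{\theta^2(1-\lambda^2)}{\alpha}
        &= 1 - \theta(1-\lambda) \left( 2 - \frac{\theta (1 + \lambda + 2\alpha)}{\alpha} \right) \\
        &= 1 - \theta(1-\lambda) \\
        &= e_M. \qedhere
    \end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}} \label{sec:converse-proof}

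We now put the pieces together. For convenience, we recall the statement.

\converse*

\begin{proof}
    Take $i, j$ from Lemma~\ref{lem:pair}, and let $\tau = 2M\sqrt\cE$. Let $A$ be the set of noise vectors $\omega = (z,w)$ such that $i$ and $j$ are close at $z+w$, and
    \[
        \ip{\omega}{\Delta_{ij}(\omega)}_\alpha \le \tau, \qquad \ip{\omega}{\Delta_{ji}(\omega)}_\alpha \le \tau.
    \]
    By Lemmas~\ref{lem:shift} and~\ref{lem:cost} and Chebyshev's inequality, each of the last two conditions fails with probability at most $2\cE/\tau^2 = \frac{1}{2M^2}$. Hence $\Pr[A] \ge \frac{2}{M^2} - \frac{1}{M^2} = \frac{1}{M^2}$.

    Let $A_i \subseteq A$ consist of those $\omega$ for which the decoder does not output $i$ on input $\theta(c_i + c_j) + z$, and define $A_j$ likewise. Then $A_i \cup A_j = A$. By Lemma~\ref{lem:view}, if $\omega \in A_i$, then the noise vector $\omega + \Delta_{ij}(\omega)$ causes an error on message $i$. Applying Lemma~\ref{lem:shift} to the set of noise vectors that cause such an error, and bounding the cost by Lemma~\ref{lem:cost}, we get
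    \[
        \err(i) \ge \Pr[A_i] \cdot e^{-\tau - e_M\cE/2}.
    \]
    The same holds for $j$, so $\err(i) + \err(j) \ge M^{-2} e^{-\tau - e_M\cE/2}$.

    Thus the average of $\err$ over our $M$ messages is at least $M^{-3} e^{-\tau - e_M\cE/2}$. These were an arbitrary $M$ of the $M'$ messages, and averaging over all such choices gives the theorem.
\end{proof}

\section{A Protocol Meeting the Bound} \label{sec:protocol}

In this section, we construct an encoder against which Attack~1 is essentially the cheapest way to confuse two messages. The following notion plays the role of minimum distance.

\begin{definition}[Separation]
    An encoder has \emph{separation} $\Gamma$ if the following holds for all distinct messages $i, j$ and all noise vectors $\omega, \omega'$. If Bob receives the same sequence on message $i$ with noise $\omega$ as on message $j$ with noise $\omega'$, then $\|\omega\|_\alpha^2 + \|\omega'\|_\alpha^2 \ge 2\Gamma$.
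\end{definition}

\begin{restatable}{theorem}{separation} \label{thm:separation}
    For all integers $M \ge 2$, $K \ge 1$ and all $\cE > 0$, there is a continuous encoder for $M$ messages with $(M-1)K^2$ channel uses, energy at most $\cE$, and separation $\left( e_M - \frac3K \right) \cE$.
\end{restatable}

The idea is as follows. Alice repeats a simplex codeword many times. In each round, she also subtracts her estimate of the previous round's noise, but only in the directions orthogonal to her codeword. In Bob's average over many rounds, the noise variance in those directions then drops from $1$ to $\kappa$.

This cancellation costs almost no energy when the noise is small relative to the signal, so Alice budgets nothing for it. When it does cost energy, she lowers her amplitude in the next group of rounds. We will see that draining her energy in this way is never a bargain for the adversary.

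We describe the protocol in Section~\ref{sec:theprotocol}, bound the cost of the noise for one message in Section~\ref{sec:one}, and compare two messages in Section~\ref{sec:two}.

\subsection{The Protocol} \label{sec:theprotocol}

Let $u_1, \dots, u_M \in \bbR^{M-1}$ be the vertices of a regular simplex, so that $\|u_m\| = 1$ and $\ip{u_i}{u_j} = -\lambda$ for $i \ne j$. Let $\Pi_m$ be the projection onto the orthogonal complement of $u_m$. Set $\rho = \sqrt{1-\lambda^2}$, and define $\clip(v) = v$ if $\|v\| \le \rho$ and $\clip(v) = \rho v/\|v\|$ otherwise.

The protocol has $K$ \emph{epochs}, each made of $K$ \emph{rounds}. In a round, Alice sends a vector in $\bbR^{M-1}$, one coordinate per channel use. We state it for energy $K(K+1)$ and rescale at the end.

\begin{namedbox}{Protocol 2}
    Al    ice has message $m$. She sets $a_1 = 1$, and does the following in epochs $k = 1, \dots, K$.
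    \begin{enumerate}
        \item Set $r_1 = 0$.
        \item In rounds $t = 1, \dots, K$, send $x_t = a_k u_m - r_t$, receive the feedback $\tilde y_t$, and set
        \[
            \xi_t = \frac{\Pi_m (\tilde y_t - x_t)}{1+\alpha}, \qquad r_{t+1} = \clip(\xi_t).
        \]
        \item Set $b_k = \frac1K \sum_{t=1}^K \|r_{t+1}\|^2$ and $a_{k+1} = \sqrt{1 - b_k}$.
    \end{enumerate}
\end{namedbox}

\begin{lemma} \label{lem:energy}
    For every feedback sequence, all amplitudes $a_k$ lie in $[\lambda, 1]$, and Alice uses energy at most $K(K+1)$.
\end{lemma}

\begin{proof}
    Since $0 \le b_k \le \rho^2 = 1 - \lambda^2$, we have $a_{k+1} \in [\lambda, 1]$. Each $r_t$ is orthogonal to $u_m$, so epoch $k$ uses energy at most $K(a_k^2 + b_k)$. As $a_1 = 1$ and $a_{k+1}^2 + b_k = 1$, the total is at most $K(K + b_K) \le K(K+1)$.
\end{proof}

\subsection{The Cost of the Noise for One Message} \label{sec:one}

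For $y \in \bbR^{M-1}$ and $a \in [\lambda, 1]$, define
\begin{align*}
    h_m(y) &= \max \left\{ 2\ip{\mu}{y} - \kappa\|\mu\|^2 \; : \; \mu \perp u_m, \; \|\mu\| \le \rho \right\}, \\
    G_m(y, a) &= (\ip{y}{u_m} - a)^2 + (1+\alpha)(1 - a^2) + h_m(y).
\end{align*}
The three terms of $G_m$ will be the adversary's costs for moving Bob's view along $u_m$, for lowering Alice's amplitude to $a$, and for moving Bob's view orthogonally to $u_m$. Let $\bar y_k$ denote the average of the $K$ vectors that Bob receives in epoch $k$.

\begin{lemma} \label{lem:epoch}
    If Alice runs Protocol~2 on message $m$, then the cost of the noise in epoch $k$ is at least
    \[
        K \left( (\ip{\bar y_k}{u_m} - a_k)^2 + (1+\alpha) b_k + h_m(\bar y_k) \right) - 2.
    \]
\end{lemma}

\begin{proof}
    Write $u = u_m$ and $\Pi = \Pi_m$. Let $z_t, w_t \in \bbR^{M-1}$ be the noise in round $t$ of the epoch, and let $y_t = x_t + z_t$. Then $\xi_t = \Pi(z_t + w_t)/(1+\alpha)$. Put $\zeta_t = \Pi z_t - \xi_t = \Pi(\alpha z_t - w_t)/(1+\alpha)$. Expanding the squares shows that
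    \[
        \|\Pi z_t\|^2 + \frac1\alpha \|\Pi w_t\|^2 = (1+\alpha)\|\xi_t\|^2 + \frac1\kappa \|\zeta_t\|^2.
    \]
    So the cost of the epoch is at least
    \begin{equation} \label{eq:three}
        \sum_{t=1}^K \ip{z_t}{u}^2 + \sum_{t=1}^K (1+\alpha)\|\xi_t\|^2 + \sum_{t=1}^K \frac1\kappa \|\zeta_t\|^2.
    \end{equation}

    Since $\ip{z_t}{u} = \ip{y_t}{u} - a_k$, convexity shows that the first sum is at least $K(\ip{\bar y_k}{u} - a_k)^2$.

    For the other two sums, fix any $\mu \perp u$ with $\|\mu\| \le \rho$. We have
    \[
        \|\xi_t\|^2 - \|r_{t+1}\|^2 \ge 2\rho \|\xi_t - r_{t+1}\|.
    \]
    Indeed, both sides vanish if $\xi_t$ is not clipped, and otherwise this reads $\|\xi_t\|^2 - \rho^2 \ge 2\rho(\|\xi_t\| - \rho)$. Consequently,
    \[
        (1+\alpha)\|\xi_t\|^2 \ge (1+\alpha)\|r_{t+1}\|^2 + 2\ip{\mu}{\xi_t - r_{t+1}}.
    \]
    Completing the square also gives
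    \[
        \frac1\kappa \|\zeta_t\|^2 \ge 2\ip{\mu}{\zeta_t} - \kappa\|\mu\|^2.
    \]
    Now $\zeta_t + \xi_t = \Pi z_t = \Pi y_t + r_t$ and $r_1 = 0$, so we have the telescoping sum
    \[
        \sum_{t=1}^K (\zeta_t + \xi_t - r_{t+1}) = K \cdot \Pi \bar y_k - r_{K+1}.
    \]
    Therefore the last two sums in~\eqref{eq:three} add up to at least
    \[
        K \left( (1+\alpha) b_k + 2\ip{\mu}{\bar y_k} - \kappa\|\mu\|^2 \right) - 2\ip{\mu}{r_{K+1}}.
    \]
    Finally, $\ip{\mu}{r_{K+1}} \le \rho^2 \le 1$, and we choose $\mu$ to attain the maximum defining $h_m(\bar y_k)$.
\end{proof}

Summing over the epochs lets us charge each drop in amplitude to the epoch that caused it.

\begin{lemma} \label{lem:total}
    If Alice runs Protocol~2 on message $m$ with noise vector $\omega$, then
    \[
        \|\omega\|_\alpha^2 \ge K \sum_{k=1}^K G_m(\bar y_k, a_k) - 2K.
    \]
\end{lemma}

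\begin{proof}
    Sum Lemma~\ref{lem:epoch} over $k$, and use that $\sum_{k=1}^K b_k \ge \sum_{k=1}^{K-1} b_k = \sum_{k=1}^K (1 - a_k^2)$.
\end{proof}

\subsection{Comparing Two Messages} \label{sec:two}

The next lemma shows that no view of Bob's is cheap for two messages at once, whatever their amplitudes are.

\begin{lemma} \label{lem:two}
    For all distinct $i, j \in [M]$, all $y \in \bbR^{M-1}$ and all $a, a' \in [\lambda, 1]$,
    \[
        G_i(y, a) + G_j(y, a') \ge 2e_M.
    \]
\end{lemma}

\begin{proof}
    For fixed $y$, the function $G_i(y, a)$ is a quadratic in $a$ with leading coefficient $-\alpha$, so it is concave. The same is true of $G_j(y, a')$. We may thus assume that $a, a' \in \{\lambda, 1\}$.

    For a real number $s$ and a vector $\mu$, let
    \[
        J(a, s, \mu) = (1+\alpha)(1 - a^2) + 2sa - s^2 - \kappa\|\mu\|^2.
    \]
    We have $(\ip{y}{u_i} - a)^2 \ge 2s(a - \ip{y}{u_i}) - s^2$. So whenever $\mu \perp u_i$ and $\|\mu\| \le \rho$,
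    \[
        G_i(y, a) \ge J(a, s, \mu) + 2\ip{\mu - s u_i}{y}.
    \]
    The analogous bound holds for $G_j(y,a')$, with a real $s'$ and a vector $\mu' \perp u_j$ of norm at most $\rho$. If we arrange that
    \begin{equation} \label{eq:balance}
        s u_i + s' u_j = \mu + \mu',
    \end{equation}
    then the terms involving $y$ cancel, and $G_i(y,a) + G_j(y,a') \ge J(a,s,\mu) + J(a',s',\mu')$.

    To choose the parameters, let $v = u_j + \lambda u_i$ and $v' = u_i + \lambda u_j$. Then $v \perp u_i$ and $v' \perp u_j$, both vectors have norm $\rho$, and $v + v' = (1+\lambda)(u_i + u_j)$. In each case below, $\mu$ and $\mu'$ are multiples of $v$ and $v'$ with coefficients in $[0,1]$, and~\eqref{eq:balance} holds.

    \medskip\noindent\emph{Case 1: $a = a' = 1$.} Take $s = s' = e_M$, $\mu = \frac{e_M}{1+\lambda} v$ and $\mu' = \frac{e_M}{1+\lambda} v'$. Since $\frac{\rho^2}{(1+\lambda)^2} = \frac{1-\lambda}{1+\lambda}$, equation~\eqref{eq:eM} shows that both values of $J$ equal
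    \[
        2e_M - e_M^2 \left( 1 + \kappa \cdot \frac{1-\lambda}{1+\lambda} \right) = e_M.
    \]

    \medskip\noindent\emph{Case 2: $a = a' = \lambda$.} Take $s = s' = \lambda$, $\mu = \frac{\lambda}{1+\lambda} v$ and $\mu' = \frac{\lambda}{1+\lambda} v'$. Both values of $J$ are at least
    \[
        (1+\alpha)\rho^2 + \lambda^2 - \kappa\rho^2 = 1 + (\alpha - \kappa)\rho^2 \ge 1.
    \]

    \medskip\noindent\emph{Case 3: $a = \lambda$ and $a' = 1$.} Take $s = \lambda$, $s' = 1$, $\mu = v$ and $\mu' = 0$. Then $J(\lambda, \lambda, v) = 1 + (\alpha - \kappa)\rho^2 \ge 1$ and $J(1,1,0) = 1$. The case $a = 1$, $a' = \lambda$ is symmetric.

    \medskip
    As $e_M \le 1$, the sum is at least $2e_M$ in every case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:separation}}

We can now bound the separation of our protocol.

\separation*

\begin{proof}
    Protocol~2 is continuous in the feedback and has $(M-1)K^2$ channel uses. Suppose that Bob receives the same sequence on message $i$ with noise $\omega$ as on message $j \ne i$ with noise $\omega'$. The averages $\bar y_k$ are then the same in both executions, although the amplitudes $a_k$ and $a'_k$ may differ. By Lemmas~\ref{lem:energy},~\ref{lem:total} and~\ref{lem:two},
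    \[
        \|\omega\|_\alpha^2 + \|\omega'\|_\alpha^2 \ge K \sum_{k=1}^K \big( G_i(\bar y_k, a_k) + G_j(\bar y_k, a'_k) \big) - 4K \ge 2K(K e_M - 2).
    \]

    Let $S = \frac{\cE}{K(K+1)}$. Alice multiplies everything she sends by $\sqrt S$, and divides her feedback by $\sqrt S$ before using it. This multiplies both the energy and the separation by $S$. By Lemma~\ref{lem:energy} the energy is now at most $\cE$, and the separation is $\frac{K e_M - 2}{K+1} \cdot \cE \ge \left( e_M - \frac3K \right) \cE$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:zero}}

It remains to turn separation into a bound on the error probability. We do this for concatenated codes, so that one lemma serves for both theorems.

\begin{lemma} \label{lem:decode}
    Suppose that a continuous encoder for $M$ messages has $d$ channel uses, energy at most $\cE$ and separation $\Gamma \ge 0$. Let $\cC \subseteq [M]^N$ have minimum Hamming distance at least $D$, and let $0 < \epsilon < 1$. Then there is a $(dN, |\cC|, N\cE)$-code in which every message has error probability at most $\epsilon^{-dN} e^{-(1-\epsilon) D\Gamma/2}$.
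\end{lemma}

\begin{proof}
    For $m \in [M]$ and $y \in \bbR^d$, let $C_m(y)$ be the infimum of $\|\omega\|_\alpha^2$ over all noise vectors $\omega = (z,w)$ that make Bob receive $y$ on message $m$. For each $w$ there is exactly one such $z$, and it depends continuously on $y$ and $w$. So $C_m$ is a finite infimum of continuous functions, and in particular it is measurable. Separation says that $C_i(y) + C_j(y) \ge 2\Gamma$ for $i \ne j$.

    To send $c \in \cC$, Alice runs the encoder afresh on each of $c[1], \dots, c[N]$. Bob receives blocks $y^1, \dots, y^N$, and outputs the first word $c' \in \cC$ that minimizes $C(c') := \sum_{l} C_{c'[l]}(y^l)$.

    Suppose that he outputs $c' \ne c$. Then $C(c') \le C(c)$. The two words differ in at least $D$ positions and each $C_m$ is nonnegative, so
    \[
        2C(c) \ge C(c) + C(c') \ge 2D\Gamma.
    \]
    The actual noise vector has cost at least $C(c)$, so its cost is at least $D\Gamma$. Lemma~\ref{lem:chi} bounds the probability of this event.
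\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Theorem~\ref{thm:converse} with $M' = M$ and $\cE = nP$, the upper limit of $-\frac1n \ln p_\alpha(n,M,nP)$ is at most $\frac P2 e_M$.

    For the other direction, fix $0 < \epsilon < \frac12$, and let $K = \lceil 3/\epsilon \rceil$ and $d = (M-1)K^2$. For $n \ge d$, take the encoder of Theorem~\ref{thm:separation} with $\cE = nP$, and let Alice send $0$ in the remaining $n - d$ steps. Its separation is $(e_M - \epsilon) nP$, which is positive since $e_M > \frac12$. Lemma~\ref{lem:decode} with $N = D = 1$ gives
    \[
        p_\alpha(n, M, nP) \le \epsilon^{-d} \exp\left( -\tfrac12 (1-\epsilon)(e_M - \epsilon) nP \right).
    \]
    Since $d$ does not depend on $n$, the lower limit is at least $\frac P2 (1-\epsilon)(e_M - \epsilon)$. Letting $\epsilon \to 0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
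    Let $M_n \to \infty$. For each fixed $M$, Theorem~\ref{thm:converse} with $M' = M_n$ applies to all large $n$, and bounds the upper limit of $-\frac1n \ln p_\alpha(n,M_n,nP)$ by $\frac P2 e_M$. Letting $M \to \infty$ gives the bound $\frac P2 e_\infty$. This covers both parts of the theorem.

    For the other direction, fix $0 < \epsilon < \frac12$. Let $M = \lceil 4^{1/\epsilon} \rceil$, $K = \lceil 3/\epsilon \rceil$ and $d = (M-1)K^2$. Choose an integer $\ell \ge d$ with $d \ln(1/\epsilon) \le \epsilon \ell P$. Since $e_M \ge e_\infty$, Theorem~\ref{thm:separation} provides an encoder with energy at most $\ell P$ and separation $(e_\infty - \epsilon)\ell P$.

    For $n \ge \ell$, let $N = \lfloor n/\ell \rfloor$, and apply Lemma~\ref{lem:decode} to this encoder and the set $\cC$ of Lemma~\ref{lem:gv}. The resulting code has at least $2^N$ messages, at most $n$ channel uses and energy at most $nP$. Each of its messages has error probability at most
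    \[
        \exp\left( -N\ell P \left( \tfrac12 (1-\epsilon)^2 (e_\infty - \epsilon) - \epsilon \right) \right).
    \]
    Discarding messages, and redirecting the decoder's outputs on them arbitrarily, does not increase the error probability of the others. So whenever $M_n \le 2^{\lfloor n/\ell \rfloor}$ for all large $n$,
    \[
        \liminf_{n \to \infty} -\frac1n \ln p_\alpha(n, M_n, nP) \ge \frac P2 (1-\epsilon)^2 (e_\infty - \epsilon) - \epsilon P.
    \]
    This condition on $M_n$ holds if $\ln M_n = o(n)$, and also if $M_n = \lceil e^{Rn} \rceil$ with $0 < R < \frac{\ln 2}{\ell}$. As $\epsilon$ was arbitrary, both parts of the theorem follow.
\end{proof}

\end{document}
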